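\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\S{\mathcal{S}}
\def\L{\mathcal{L}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\title{Eigenvalues of locally positive semidefinite matrices: The sharp hyperplane bound and the ordered spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally positive semidefinite matrices, principal minors, optimal point configurations}

\begin{document}
\begin{abstract}
We study the eigenvalues of real symmetric $n\times n$ matrices whose $d\times d$ principal submatrices are all positive semidefinite. Acevedo, Blekherman, Debus, Lee and Riener conjectured a sharp min-max inequality for $n$ points in the complex plane, which controls the spectra of the form $(1,\dots,1,s,t)$. We prove their conjecture for all $n$ and $d$ and find all optimal configurations. It follows that for $2\le d\le n-2$ such spectra satisfy $s+t\ge-(n-d-1)/d$, with equality at exactly two points. This determines the convex hull of the slice. We also show that the set of ordered spectra is non-convex for all $2\le d\le n-2$, which completes the answer to a question of Kozhasov.
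\end{abstract}
\maketitle

\section{Introduction}

Let $\S^{n,d}$ be the cone of \emph{$d$-locally positive semidefinite} (psd) matrices, that is, of real symmetric $n\times n$ matrices with psd $d\times d$ principal submatrices. Let $\lambda(\S^{n,d})\subset\RR^n$ consist of their vectors of eigenvalues, listed in any order. Blekherman, Dey, Shu and Sun \cite{BDSS} placed this set inside the hyperbolicity cone $H(e_d)$ of the $d$-th elementary symmetric polynomial. The two sets agree for $d\in\{1,n-1,n\}$. Kozhasov \cite{K} found that $\lambda(\S^{4,2})$ is not convex, and Acevedo, Blekherman, Debus, Lee and Riener \cite[Theorem 3.8]{A} extended this to all $2\le d\le n-2$.

Two sharper forms of non-convexity were left open. The first concerns the slice
\[
\L_{n,d}=\{(s,t)\mid (1,\dots,1,s,t)\in\lambda(\S^{n,d})\}.
\]
Minimizing $s+t$ over $\L_{n,d}$ is equivalent to a point configuration problem in $\CC$, whose optimal value is predicted by \cite[Conjecture 4.5]{A}. The conjecture is proved in \cite{A} for $d\in\{1,2,n-1\}$, and a proof for $d=n-2$ is announced there for the thesis of Lee. To our knowledge no case with $3\le d\le n-3$ was known. The second concerns the \emph{ordered spectrum}, the set of non-increasing vectors in $\lambda(\S^{n,d})$. Kozhasov \cite[Section 2]{K} asked whether it can fail to be convex. This was known to happen only for $(n,d)=(4,2)$ \cite[Remark 2.9]{A}.

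\subsection*{Main results}
Our main theorem settles every remaining case of the conjecture, together with the case of equality.

\begin{theorem}\label{thm:main}
Let $2\le d\le n-2$ and $z_1,\dots,z_n\in\CC$. Then
\[
\max_{S\in\binom{[n]}d}\Big(\sum_{k\in S}|z_k|+\Big|\sum_{k\in S}z_k\Big|\Big)\ \ge\ \frac{2d}{n+d-1}\sum_{k=1}^n|z_k|.
\]
Equality holds if and only if, after reordering, $(z_1,\dots,z_n)$ is a complex multiple of $(1,\dots,1,u,1-d-u)$ with $|u|+|1-d-u|=d+1$.
\end{theorem}

\begin{theorem}\label{thm:slice}
Let $2\le d\le n-2$. Every $(s,t)\in\L_{n,d}$ satisfies
\begin{equation}\label{eq:hyper}
s+t\ge-\frac{n-d-1}{d},
\end{equation}
and equality holds exactly at $(0,-\frac{n-d-1}d)$ and $(-\frac{n-d-1}d,0)$. In particular $\L_{n,d}$ is not convex. Its convex hull is given by \eqref{eq:hyper} and $(1,\dots,1,s,t)\in H(e_d)$.
\end{theorem}

\begin{theorem}\label{thm:ordered}
The ordered spectrum of $\S^{n,d}$ is not convex for any $2\le d\le n-2$.
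\end{theorem}

Theorem \ref{thm:ordered} is proved in Section \ref{sec:ordered}. In Section \ref{sec:adm} we restate Theorem \ref{thm:main} for vectors in the plane, derive Theorem \ref{thm:slice}, and set up an induction. The induction step is carried out for $n\ge2d$ in Section \ref{sec:long} and for $n<2d$ in Section \ref{sec:short}. A combinatorial lemma is deferred to Appendix \ref{app}.

Several ideas come from earlier work. The passage between planar vectors and their complex squares is used in \cite{A} and \cite{N}. Removing a short vector is the first step of the proof for $d=2$ in \cite{A}, and also of the solution by Sengupta and Pautov \cite{SP} of a related submatrix problem. Averaging principal minors is the idea behind the relaxation of \cite{BDSS}. We do not use the announced result for $d=n-2$.

\subsection{Notation and Terminology}
Throughout, $c=n-d$ and $x_+=\max\{x,0\}$. We write $M_S$ for the principal submatrix of $M$ indexed by $S$. For vectors $v_k=(x_k,y_k)^\top\in\RR^2$ we put
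\[
p_k=x_k^2,\qquad q_k=y_k^2,\qquad r_k=p_k+q_k,\qquad A(S)=\sum_{k\in S}v_kv_k^\top .
\]
By the Cauchy--Binet formula, $\det A(S)=\sum_{i<j\in S}\det(v_i,v_j)^2$.

\subsection{Preliminaries}
We use the following known facts.
\begin{enumerate}
\item[(F1)] Theorem \ref{thm:main} holds for $d=2$ \cite[Theorems 4.8 and 4.12]{A}.
\item[(F2)] If $G\in\S^{4,2}$, the square of the sum of its $2\times2$ principal minors is at least $4\det G$ \cite[Proposition 2.2]{A}.
\item[(F3)] The set $\lambda(\S^{d+2,d})$ contains $(1,\dots,1,-\varepsilon,-\varepsilon)$ for some $\varepsilon>0$ \cite[Remark 3.5]{A}.
\item[(F4)] The set $\lambda(\S^{n,d})$ lies in the convex cone $H(e_d)=\{e_1\ge0,\dots,e_d\ge0\}$ \cite{BDSS}, and it is stable under adding nonnegative vectors \cite{K}.
\end{enumerate}
We also use that $dI-\mathbf 1\mathbf 1^\top$ is $d$-locally psd and that its $d\times d$ principal minors vanish.

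\section{Non-convexity of the ordered spectrum}\label{sec:ordered}

In this section we join two ordered spectra by a segment, and apply (F2) to a Schur complement near one endpoint.

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
For $0\le t\le1$ let $\lambda^t$ consist of $d$ ones, $c-2$ zeros, and the entries $-t\varepsilon$ and $-t\varepsilon-(1-t)/d$. Both $\lambda^0$ and $\lambda^1$ lie in the ordered spectrum. To see this, pad with zeros the matrix $I-\frac1d\mathbf 1\mathbf 1^\top$ of size $d+1$ and the matrix from (F3). Suppose that each $\lambda^t$ is the spectrum of some $M^t\in\S^{n,d}$.

Write $M^t=U^t\Lambda^t(U^t)^\top$, where $U^t$ has $d+2$ orthonormal columns and $\Lambda^t$ is diagonal with the ones and the last two entries of $\lambda^t$. Along a sequence $t\to0$ the matrices $U^t$ converge, so $M^t\to M\in\S^{n,d}$. The limit of $U^t$ has $d+2$ independent rows; let $V$ index them. Then $M_V$ has rank $d+1$, and $\det M^t_V\ge\kappa t$ for some $\kappa>0$ and all small $t$ in the sequence.

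Take a maximal $C'\subset V$ with $M_{C'}\succ0$. If $|C'|\le d-2$, the Schur complement of $M_{C'}$ in $M_V$ is $2$-locally psd with zero diagonal. It then vanishes, which contradicts the rank of $M_V$. So we may pick $C\subset C'$ with $|C|=d-2$.

For small $t$ the Schur complement $G^t$ of $M_C^t$ in $M^t_V$ lies in $\S^{4,2}$, and $\det G^t\ge\kappa't$ with $\kappa'>0$. Its $2\times2$ principal minors are $d\times d$ principal minors of $M^t$ divided by $\det M_C^t$. The latter minors are nonnegative and sum to $e_d(\lambda^t)$, which is $O(t)$ because $e_d(\lambda^0)=0$. Now (F2) gives $4\kappa't\le O(t^2)$, a contradiction.
\end{proof}

\section{Admissible systems and the hyperplane bound}\label{sec:adm}

Call $v_1,\dots,v_n\in\RR^2$ \emph{$d$-admissible} if $A(S)\preceq dI$ whenever $|S|=d$. With $N=A([n])-dI$, this is equivalent to
\begin{equation}\label{eq:dual}
A(E)\succeq N\qquad\text{whenever }|E|=c.
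\end{equation}
Call the system \emph{standard} if, in some orthonormal coordinates, $n-2$ of the vectors are $\pm(1,0)^\top$ and the remaining pair $P$ has $A(P)=\diag(1,d)$. A standard system is $d$-admissible and has $N=\diag(c-1,0)$.

\begin{theorem}\label{thm:adm}
Let $2\le d\le n-2$. A $d$-admissible system has $\tr N\le c-1$, that is, $\sum_k(r_k-1)\le d-1$. Equality holds if and only if the system is standard.
\end{theorem}

This is a restatement of Theorem \ref{thm:main}. Indeed, if $z_k=(x_k+\mathrm iy_k)^2$, the eigenvalues of $A(S)$ are $\frac12(\sum_S|z_k|\pm|\sum_Sz_k|)$. Standard systems correspond to the configurations listed there.

\begin{proof}[Proof of Theorem \ref{thm:slice}, assuming Theorem \ref{thm:adm}]
Up to a positive factor, $e_d(1,\dots,1,s,t)$ equals
\begin{equation}\label{eq:ed}
\frac{c-1}d+s+t+\frac{d-1}c\,st .
\end{equation}
Let $(s,t)\in\L_{n,d}$. If $st\le0$, then \eqref{eq:hyper} follows from (F4), and equality forces $st=0$. The case $s,t>0$ is trivial. If $s,t<0$, a matrix in $\S^{n,d}$ with this spectrum has the form $I-\frac1d(v_i^\top v_j)_{i,j}$ for a $d$-admissible system, and $N$ has eigenvalues $-ds,-dt$. This system is not standard, so \eqref{eq:hyper} is strict.

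Next let $D^2=\diag(\frac1d,\dots,\frac1d,x)$ with $x\ge0$, as in \cite[Proposition 4.14]{A}. The matrix $D(dI-\mathbf 1\mathbf 1^\top)D\in\S^{n,d}$ has $n-2$ eigenvalues $1$ and two more with product $-cx$, and $e_d$ vanishes on its spectrum. So $\L_{n,d}$ contains every zero of \eqref{eq:ed} with $st\le0$, including the two points of equality. By (F4) it contains every point outside the open third quadrant where \eqref{eq:ed} is nonnegative. The part of the third quadrant satisfying \eqref{eq:hyper} is a triangle with vertices in $\L_{n,d}$. This gives the convex hull.
\end{proof}

\subsection{Setting up the induction}
We prove Theorem \ref{thm:adm} by induction on $n$, and by (F1) we may assume $d\ge3$. Take a $d$-admissible system with $\tr N\ge c-1$, and shrink it by a common factor until $\tr N=c-1$. It suffices to show that the shrunken system is standard, since no proper enlargement of a standard system is admissible. So from now on
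\[
N=(c-1)B,\qquad \tr B=1 .
\]

\begin{lemma}\label{lem:avg}
We have $B\succeq0$. If $B\succ0$, then $A(V)\succeq(m-1)B$ for every set $V$ of size $m\ge c$.
\end{lemma}
\begin{proof}
Average $\det(A(E)-N)\ge0$ over the $c$-subsets $E$ of $V$. This gives
\[
\tfrac{c(c-1)}{m(m-1)}\det A(V)-\tfrac cm\tr\big(\operatorname{adj}(N)A(V)\big)+\det N\ge0,
\]
which rearranges to
\begin{equation}\label{eq:avg}
\det\big(A(V)-(m-1)B\big)\ge\tfrac{(m-1)(m-c)}c\det B .
\end{equation}
For $V=[n]$ the left side is $\det(d(I-B))=d^2\det B$. Hence $(d-1)(c-1)\det B\ge0$, and $B\succeq0$.

Let $B\succ0$. The case $m=c$ is \eqref{eq:dual}. For $m>c$, averaging \eqref{eq:dual} gives $A(V)-(m-1)B\succeq-\frac{m-c}cB$, and this matrix is definite by \eqref{eq:avg}. If it were negative definite, its determinant would be at most $(\frac{m-c}c)^2\det B$, contrary to \eqref{eq:avg}.
\end{proof}

\begin{lemma}\label{lem:contract}
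Let $W=I+(d-1)B$. Then $v_k^\top Wv_k\le d$ for all $k$.
\end{lemma}
\begin{proof}
If $r_k=d$, the other vectors are orthogonal to $v_k$, so $Bv_k=0$ and the claim holds. Otherwise $Q=dI-v_kv_k^\top\succ0$, and the vectors $\sqrt{d-1}\,Q^{-1/2}v_j$ with $j\ne k$ are $(d-1)$-admissible. By induction $(d-1)\tr(Q^{-1}N)\le c-1$. Now substitute $Q^{-1}=\frac1d\big(I+\frac{v_kv_k^\top}{d-r_k}\big)$.
\end{proof}

\begin{lemma}\label{lem:balance}
There are orthonormal coordinates and a partition $[n]=V_+\sqcup V_-$ such that $\pm x_ky_k\ge0$ on $V_\pm$ and the two sizes differ by at most one. For odd $n$, either part can be made the larger.
\end{lemma}
\begin{proof}
The median of the numbers $x_ky_k$ varies continuously as the axes rotate, and it changes sign after a quarter turn. Choose axes for which it vanishes.
\end{proof}

\section{The case $n\ge2d$}\label{sec:long}

Suppose first that some $r_k\le1$. The other vectors are $d$-admissible, and $c-1\ge2$. By induction they form a standard system and $r_k=1$. Its exceptional pair, with $d-3$ further vectors, gives a $(d-1)$-set on which $\sum q_j=d$. This forces $y_k=0$, so the whole system is standard. The remaining possibility is excluded by the following proposition.

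\begin{proposition}\label{prop:long}
Let $d\ge3$ and $n\ge2d$. A $d$-admissible system with all $r_k>1$ has $\sum_k(r_k-1)<d-1$.
\end{proposition}

\subsection{Reduction to one quadrant}
Choose coordinates as in Lemma \ref{lem:balance}, so that $|V_\pm|\ge d$. As long as $V_-$ has a vector with $y=0$ and $V_+$ has one with $x=0$, exchange them. In the end one of the two parts avoids one of the axes.

Let $\mu$ be the $d$-th largest $p_k$ and $\nu$ the $d$-th largest $q_k$. Put
\[
a=1-\mu,\quad b=1-\nu,\quad \Delta=\mu+\nu-1,\quad p_k^+=(p_k-\mu)_+,\quad q_k^+=(q_k-\nu)_+ .
\]
Since $n>2d-2$, some $k$ has $p_k\le\mu$ and $q_k\le\nu$, so $\Delta>0$. Admissibility along the two axes gives
\begin{equation}\label{eq:axes}
\sum_kp_k^+\le da,\qquad\sum_kq_k^+\le db,\qquad 0\le a,b<1 .
\end{equation}
Define
\[
\rho_k=r_k-1-\tfrac{d-1}d(p_k^++q_k^+).
\]
By \eqref{eq:axes}, $\sum_k(r_k-1)\le(d-1)(1-\Delta)+\sum_k\rho_k$. So it is enough to prove, for $V=V_\pm$, that
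\begin{equation}\label{eq:goal}
\sum_{k\in V}\rho_k\le\frac{d-1}2\,\Delta,\qquad\text{with strict inequality if $V$ avoids an axis.}
\end{equation}

We now keep only the vectors of $V$, and after sign changes we assume $x_k,y_k\ge0$. If $x_i>x_j$ and $y_i>y_j$, swap $y_i$ and $y_j$. For $\xi\in\RR^2_{\ge0}$, the new values of $\xi^\top v_i$ and $\xi^\top v_j$ lie between the old ones and have the same sum. Each $A(S)$ has a nonnegative top eigenvector, so $V$ stays $d$-admissible. The swap also preserves $r_k>1$, \eqref{eq:axes}, the sum in \eqref{eq:goal}, and the avoidance of an axis.

After finitely many swaps we discard vectors with $\rho_k\le0$, as long as more than $d$ remain. We are left with $V=[m]$, where $m\ge d$,
\[
p_1\ge\dots\ge p_m,\qquad q_1\le\dots\le q_m,
\]
and either $m=d$ or all $\rho_k>0$.

\subsection{An inequality for $d$-subsets}
Let $\bar p_k$ be the point of $[b,\mu]$ nearest to $p_k$, and $\bar q_k$ the point of $[a,\nu]$ nearest to $q_k$. Then $b\le1-\bar q_k\le\bar p_k\le\mu$. For $\omega$ in the interval $[b,\mu]$, which has length $\Delta$, give $k$
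\[
\text{type 1 if }\omega<1-\bar q_k,\qquad\text{type 2 if }1-\bar q_k\le\omega\le\bar p_k,\qquad\text{type 3 if }\omega>\bar p_k .
\]
For each $\omega$ the type is non-decreasing in $k$. For $i<j$, the set of $\omega$ for which $i$ and $j$ have different types has measure
\[
\pi_{ij}=(\bar p_i+\bar q_j-1)-(\bar p_j+\bar q_i-1)_+ .
\]

\begin{lemma}\label{lem:block}
Every $d$-subset $S$ of $[m]$ satisfies
\begin{equation}\label{eq:det}
d\sum_{k\in S}(r_k-1)\le\det A(S)\le\sum_{i<j\in S}\pi_{ij}+(d-1)\sum_{k\in S}(p_k^++q_k^+).
\end{equation}
In particular $d\sum_{k\in S}\rho_k\le\sum_{i<j\in S}\pi_{ij}$.
\end{lemma}
\begin{proof}
The first inequality is $\det(dI-A(S))\ge0$. For the second, label $S$ by $1,\dots,d$ in order. For $i<j$ we have $x_iy_j\ge x_jy_i\ge0$, so
\begin{equation}\label{eq:pair}
\det(v_i,v_j)^2\le p_iq_j-p_jq_i=(p_i+q_j-1)+(1-p_i)(1-q_j)-p_jq_i .
\end{equation}
We claim that
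\[
p_jq_i\ge(1-p_i)_+(1-q_j)_++(\bar p_j+\bar q_i-1)_+ .
\]
If the last term vanishes, this follows from $r_i,r_j>1$. Otherwise $\bar p_j>b$ and $\bar q_i>a$. Then $p_jq_i\ge\bar p_j\bar q_i=(1-\bar p_j)(1-\bar q_i)+(\bar p_j+\bar q_i-1)$, and the claim follows by monotonicity.

Put $\hat p_k=(p_k-1)_+$ and $\alpha_k=\min\{(1-p_k)_+,a\}$, so that $p_k^+=\hat p_k+a-\alpha_k$. Define $\hat q_k$ and $\beta_k$ in the same way from $q_k$ and $b$. The claim and \eqref{eq:pair} give
\[
\det(v_i,v_j)^2\le\pi_{ij}+p_i^++q_j^++E_{ij},\qquad E_{ij}=\hat p_i\hat q_j-\alpha_i\hat q_j-\hat p_i\beta_j .
\]
It remains to show
\begin{equation}\label{eq:err}
\sum_{i<j}E_{ij}\le\sum_k(k-1)p_k^++\sum_k(d-k)q_k^+ .
\end{equation}
Let $P=\sum\hat p_k$ and $Q=\sum\hat q_k$. If $PQ=0$, then all $E_{ij}\le0$. Otherwise $\alpha_1=\beta_d=0$, and we put $D=\sum_{1<k<d}\alpha_k$ and $D'=\sum_{1<k<d}\beta_k$. The $\alpha_k$ are non-decreasing and at most $1$, so $\sum_{i<j}\alpha_i\ge D-(d-j)$ for each $j$. Similarly $\sum_{j>i}\beta_j\ge D'-(i-1)$ for each $i$. Thus \eqref{eq:err} follows from
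\[
PQ-QD-PD'\le\big((d-2)a-D\big)+\big((d-2)b-D'\big).
\]
Both terms on the right are nonnegative, so we may assume $P>D$ and $Q>D'$. By \eqref{eq:axes}, $P\le D+a$ and $Q\le D'+b$. The left side is therefore
\[
(P-D)(Q-D')-DD'\le ab-DD'\le(a-D)_++(b-D')_+ ,
\]
which suffices because $d\ge3$.
\end{proof}

\subsection{Summing over subsets}
The weights with which we add these inequalities come from the next lemma, proved in Appendix \ref{app}. A \emph{typing} is a non-decreasing map $[m]\to\{1,2,3\}$. Given a typing, let $f(S)$ count the pairs in $S$ with different types.

\begin{lemma}\label{lem:cover}
Let $m\ge d\ge3$. There are weights $\theta_S\ge0$ on the $d$-subsets of $[m]$ such that $\kappa_k:=\sum_{S\ni k}\theta_S\ge1$ for all $k$, and every typing satisfies
\[
F:=\sum_S\theta_Sf(S)-d\sum_{k\text{ of type }2}(\kappa_k-1)\le\binom d2 .
\]
The inequality is strict if type 1 does not occur. For $m=d$ one can take $\theta_{[d]}=1$.
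\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:long}]
The index $k$ has type 2 on a set of measure $\bar p_k+\bar q_k-1$. If $\rho_k>0$, this measure is at most $\rho_k$. Indeed, it is zero if $p_k<b$ or $q_k<a$, and otherwise it equals $r_k-1-p_k^+-q_k^+$. Hence Lemmas \ref{lem:block} and \ref{lem:cover} give
\[
d\sum_k\rho_k=\sum_S\theta_S\,d\sum_{k\in S}\rho_k-d\sum_k(\kappa_k-1)\rho_k\le\int_b^\mu F\,d\omega\le\binom d2\Delta .
\]
This is the inequality in \eqref{eq:goal}.

For strictness we may assume by symmetry that all $y_k>0$. Suppose equality holds. Then index $1$ has type 1 for almost all $\omega$, so $q_1\le a$ and $p_1>\mu$. Moreover, some $S\ni1$ has equality throughout \eqref{eq:det}, and so in \eqref{eq:pair} for all its pairs. Therefore each $v_j$ with $j\in S$ either is parallel to $v_1$, and then equal to it by monotonicity, or lies on the $y$-axis.

Let $\ell$ and $u$ be the numbers of vectors of these two kinds. We have $u\ge1$, since $\det A(S)>0$ by \eqref{eq:det}. Put $H=\sum_Sp_k^+>0$ and $H'=\sum_Sq_k^+>ub$. Then $\det A(S)=(H+\ell\mu)(H'+u\nu)$ and $\sum\pi_{ij}=\ell u\Delta$. Equality on the right of \eqref{eq:det} becomes
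\[
(H-\ell a)(H'-ub)=(\ell-1)H+(u-1)H' .
\]
By \eqref{eq:axes}, $H-\ell a\le\frac udH$ and $0<H'-ub<\ell$. So the left side is less than $\frac{\ell u}dH$, and likewise it is less than $\frac{\ell u}dH'$. But $\frac{\ell u}d\le\max\{\ell,u\}-1$ when $\ell+u=d\ge3$, a contradiction.
\end{proof}

\section{The case $n<2d$}\label{sec:short}

Here $2\le c<d$. Suppose first that $B$ is singular, say $B=\diag(1,0)$. Lemma \ref{lem:contract} gives $p_k+q_k/d\le1$. These numbers sum to $n$, so all of them equal $1$. Let $E$ be a $c$-set on which $x_ky_k$ does not change sign, and put $Y=\sum_Eq_k$. Then \eqref{eq:dual} gives
\[
Y(1-Y/d)\ge\Big(\sum_Ex_ky_k\Big)^2\ge\sum_Eq_k(1-q_k/d),
\]
so at most one $q_k$ with $k\in E$ is positive.

One of the sets $\{k\mid x_ky_k\ge0\}$ and $\{k\mid x_ky_k\le0\}$ has at least $c$ elements. It contains at most one index with $q_k>0$, so at least $c-1$ indices have $q_k=0$. These belong to the other set as well, which therefore also contains at most one index with $q_k>0$. Hence at least $n-2$ vectors equal $\pm(1,0)^\top$, and the system is standard.

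The following proposition completes the proof of Theorem \ref{thm:adm}.

\begin{proposition}\label{prop:short}
If $2\le c<d$, then $B$ cannot be positive definite.
\end{proposition}

Suppose $B\succ0$. Let $\sigma\in(0,\frac12]$ be its smaller eigenvalue and put $\tau=(c-1)\sigma$. We first show that $\tau$ is small. We then show that the vectors must move away from one axis too quickly for $n$ of them to fit.

\subsection{An upper bound for $\tau$}
\begin{lemma}\label{lem:tau}
We have $\tau\le1$. If $4\le c<d<2c$, then $\tau<3/5$.
\end{lemma}
\begin{proof}
We may assume $c\ge4$. Take coordinates as in Lemma \ref{lem:balance}, with $(|V_+|-|V_-|)B_{12}\le0$. Put $Z=\sum_k|x_ky_k|$ and $s=B_{11}B_{22}\ge\sigma(1-\sigma)$. By Lemma \ref{lem:avg} the matrices $R_\pm=A(V_\pm)-(|V_\pm|-1)B$ are psd. Their sum is $R=dI-(d-1)B$, and $(R_+-R_-)_{12}\ge Z$. By Cauchy--Schwarz,
\[
Z^2\le R_{11}R_{22}=d+(d-1)^2s .
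\]
Let $j=\lfloor n/2\rfloor$ and $j'=\lceil n/2\rceil$. Let $\xi$ be the $j$-th smallest $p_k$ and $\eta$ the $j'$-th smallest $q_k$. By Lemma \ref{lem:avg}, the $j$ smallest $p_k$ sum to at least $(j-1)B_{11}$, and the $j'$ smallest $q_k$ sum to at least $(j'-1)B_{22}$. Since $\sqrt{uu'}\ge u+u'-1$ on $[0,1]^2$,
\begin{align*}
Z&\ge\sqrt{\xi\eta}\sum_k\big(\min\{p_k/\xi,1\}+\min\{q_k/\eta,1\}-1\big)\\
&\ge\sqrt{\xi\eta}\Big(\frac{(j-1)B_{11}}\xi+\frac{(j'-1)B_{22}}\eta\Big)\ge2\sqrt{(j-1)(j'-1)s}.
\end{align*}
Thus $Z^2\ge((n-2)^2-1)s$. Comparing the two bounds gives
\[
\tau(1-\sigma)\le\frac{(c-1)d}{(c-1)(2d+c-3)-1}<\frac12 ,
\]
so $\tau<1$. The middle expression increases with $d$, and it is less than $12/25$ at $d=2c-1$. On the other hand, $\tau\ge3/5$ would give $\tau(1-\sigma)\ge\frac35\cdot\frac45=\frac{12}{25}$.
\end{proof}

\subsection{Linear inequalities}
Now take coordinates with $B=\diag(1-\sigma,\sigma)$, and put
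\[
\beta=1+(d-1)\sigma,\qquad\gamma=\beta/d>\sigma,\qquad K=1+2\tau-\tau\gamma,\qquad g=\gamma K/2 .
\]
By Lemma \ref{lem:contract} the vectors $d^{-1/2}W^{1/2}v_k$ lie in the unit disc. Enlarge them to unit vectors $(\cos\phi_k,\sin\phi_k)^\top$. From now on $A(E)$ refers to these unit vectors, and the \emph{value} of $k$ is $q_k=\sin^2\phi_k$. By \eqref{eq:dual}, every $c$-set $E$ has
\[
A(E)\succeq\tfrac{c-1}dWB=\diag(c-K,\ \tau\gamma).
\]
Taking diagonal entries and the determinant of the difference, we obtain
\begin{gather}
\tau\gamma\le\sum_Eq_k\le K,\label{eq:sum}\\
\sum_{i<j\in E}\sin^2(\phi_i-\phi_j)\ge(c-1-2\tau)\sum_Eq_k+2\tau g.\label{eq:spread}
\end{gather}
Split the vectors into two \emph{sides} by the sign of $\sin\phi_k\cos\phi_k$, assigning zeros arbitrarily. On one side, $\sin^2(\phi_i-\phi_j)\le|q_i-q_j|$. So for any values $u_0\ge\dots\ge u_{c-1}$ of $c$ vectors on one side, \eqref{eq:spread} gives
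\begin{equation}\label{eq:grow}
\tau u_0\ge\tau g+\sum_{i=1}^{c-1}(i-\tau)u_i .
\end{equation}
All coefficients here are nonnegative, by Lemma \ref{lem:tau}.

On a side with at least $c$ vectors, call the $c-1$ smallest values $l_1\le\dots\le l_{c-1}$ \emph{low} and the others $h_1\le h_2\le\cdots$ \emph{high}. Primes will refer to the other side. There are at least $d-c+2\ge3$ high values in total. Applying \eqref{eq:grow} to consecutive values gives
\[
h_1\ge g,\qquad h_2\ge g/\tau,\qquad h_3\ge g(1+\tau)/\tau^2\ge2g/\tau\quad(\text{the last for }c\ge3).
\]
Since $2(c-1)g/\tau=K\gamma/\sigma>K$, no $c$ values can sum to $2(c-1)g/\tau$ or more. This has two consequences.

First, $d<2c$. Otherwise there are $c$ high values other than $h_1,h_1'$, and at most two of them are $h_2,h_2'$, so their sum is too large. Second, for $c\ge3$ each side has at most $c-1$ high values, because $1+\frac1\tau+(c-2)\frac{1+\tau}{\tau^2}\ge\frac{2(c-1)}\tau$.

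\emph{The case $c=2$.} Here $d=3$, $\tau\le\frac12$ and $\gamma=(1+2\tau)/3$. No side has three high values, since $h_2+h_3\ge2g/\tau$. So we may assume $h_2$ and $h_1'$ exist. As $l_1+l_1'>0$ by \eqref{eq:sum}, inequality \eqref{eq:grow} gives
\[
h_2+h_1'>g\Big(1+\frac1\tau\Big)=K\,\frac{(1+\tau)(1+2\tau)}{6\tau}\ge K,
\]
contrary to \eqref{eq:sum}.

\emph{The case $c=3$.} Here $d\in\{4,5\}$ and $\gamma\ge(1+2\tau)/5$. Again we may assume $h_2$ and $h_1'$ exist. Add \eqref{eq:grow} for the triples $(h_1,l_2,l_1)$, $(h_2,h_1,l_2)$ and $(h_1',l_2',l_1')$, and use \eqref{eq:sum}:
\[
\tau K\ge3\tau g+(1-\tau)h_1+(2-\tau)(l_1+l_2+l_1')\ge(1+2\tau)g+(2-\tau)\tau\gamma .
\]
Dividing by $\tau K$ and using $K<1+2\tau$, we get $1>\frac15\big(\frac{(1+2\tau)^2}{2\tau}+2-\tau\big)\ge1$, which is absurd.

\subsection{The case $c\ge4$}
Now $\tau<3/5$, and we need to keep track of the low values. Let the unprimed side be the larger one, with $w$ high values, so that $2\le w\le c-1$. Let $j$ be the minimum of $c$ and the size of the other side. That side has at least $n-2c+2$ vectors, so $j\ge3$. Call its $j-1$ smallest values low, and let $h_1'$ be the next one.

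Let $k(t)$ and $k'(t)$ count the low values above $t$ on the two sides. Put
\[
R(k)=\tfrac12\big(k-\tfrac14\big)_+^2,\qquad\Lambda=\int_0^1R(k(t))\,dt,\qquad\Lambda'=\int_0^1R(k'(t))\,dt .
\]
For integers $k\ge0$ and $\tau'\le0.7$ we have $\sum_{i=1}^k(i-\tau')\ge R(k)$. Since $c\ge4$ and $\tau<0.6$, we also have $\sum_{i=2}^{c-1}(i-\tau)\ge R(c-1)$. So the low values contribute at least $\Lambda$ to the right side of \eqref{eq:grow}, both in the window of consecutive values with top $h_1$ and in the one with top $h_2$. With $G=g+\Lambda/\tau$, this yields
\begin{equation}\label{eq:high}
h_1\ge G,\qquad h_2\ge\frac G\tau,\qquad h_3\ge g+\frac{1+\tau-\tau^2}{\tau^2}\,G\ge\frac{1+\tau}{\tau^2}\,g+\frac{2\Lambda}{\tau^2}.
\end{equation}

There are $c+j-2$ low values. Among the $c$ smallest of them, $\vartheta(t)=(k(t)+k'(t)-j+2)_+$ exceed $t$, so $\int\vartheta\ge\tau\gamma$ by \eqref{eq:sum}. When $\vartheta>0$ we have $(k+k'-\frac12)^2\ge4(j-\frac52)\vartheta$. By Cauchy--Schwarz, for all $\omega,\omega'>0$,
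\begin{equation}\label{eq:low}
\frac{\omega\Lambda+\omega'\Lambda'}\tau\ge\frac{(2j-5)\gamma}{1/\omega+1/\omega'} .
\end{equation}

\emph{Both sides have at least $c$ vectors.} Then $j=c$ and $h_1'\ge g+\Lambda'/\tau$. Let $m=\min\{d-c,c-2\}$, and add $m+2$ high values that include $h_1,h_2,h_1'$. Their sum is at most $K$. Use \eqref{eq:high}, then \eqref{eq:low} with $\omega=1+1/\tau$ and $\omega'=1$, and multiply by $d/K$:
\[
d\ge\Big(1+\frac{d-1}{c-1}\,\tau\Big)\Big(1+\frac m{2\tau}+\frac{(2c-5)(1+\tau)}{(1+2\tau)^2}\Big).
\]
The right side decreases in $\tau$ on $(0,\frac35]$, because $\frac{d-1}{c-1}\le2$ always and $\frac{d-1}{c-1}\le\frac43$ when $m=1$. Put $x=c-1$ and evaluate at $\tau=\frac35$:
\begin{align*}
d&\ge\Big(1.6+\frac{0.6(d-c)}x\Big)\Big(0.66x+0.84+\frac56(m-1)\Big)\\
&\ge\Big(1.056x+1.74+\frac{0.504}x\Big)+0.396(d-c-1)+\frac43(m-1).
\end{align*}
The first bracket exceeds $x+2=c+1$, since $0.056x+0.504/x\ge0.336$. Also $m-1\ge(d-c-1)/2$. So the right side exceeds $d$, a contradiction.

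\emph{The smaller side has $j<c$ vectors.} Put $i_0=c-j\ge1$, so that $w=d+1-j\ge i_0+2$. Let $E$ consist of the smaller side together with the vectors of values $l_1,\dots,l_{i_0}$. For a value $l$ from the larger side and a value $u$ from the smaller side, bound the corresponding term of \eqref{eq:spread} by
\[
(\sqrt l+\sqrt u)^2\le\Big(1+\frac{3i_0}\tau\Big)l+\Big(1+\frac\tau{3i_0}\Big)u .
\]
Bound the terms for two values $l_i,l_{i'}$ by $l_i+l_{i'}$, and those within the smaller side as before. With $\tau'=\frac76\tau\le0.7$, inequality \eqref{eq:spread} then gives
\[
\tau'h_1'\ge\tau g+\Lambda'-\Big(\tau+\frac{3ji_0}{2\tau}\Big)(l_1+\dots+l_{i_0}).
\]
Since $R(k)\ge(2j-\frac52)(k-j+1)$, we have
\[
l_1+\dots+l_{i_0}=\int_0^1(k(t)-j+1)_+\,dt\le\frac{\Lambda}{2j-\frac52}.
\]
Using $j\ge3$ and $\tau<\frac35$, we conclude that
\[
h_1'\ge\frac{6\Lambda'}{7\tau}-\frac{5i_0}{4\tau}\cdot\frac\Lambda\tau .
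\]
The $w+1\le c$ values $h_1,\dots,h_w,h_1'$ sum to at most $K$. By \eqref{eq:high},
\[
K\ge g\,\frac{1+\tau}\tau\Big(1+\frac{w-2}\tau\Big)+\frac{\omega\Lambda+\frac67\Lambda'}\tau,\qquad
\omega=1+\frac1\tau+\frac{2(w-2)}\tau-\frac{5i_0}{4\tau}\ge\frac{47}{12}.
\]
As $\frac{12}{47}+\frac76<\frac{10}7$, inequality \eqref{eq:low} bounds the last fraction from below by $\frac75(j-\frac52)\gamma$. Multiply by $d/K$, and use $\beta\ge1+\tau$ and $\beta/K\ge\frac{1+\tau}{1+2\tau}\ge\frac8{11}$:
\[
d\ge\frac{(1+\tau)^2}{2\tau}\Big(1+\frac{w-2}\tau\Big)+j-\frac52\ge2+3(w-2)+j-\frac52=d+2w-\frac{11}2 .
\]
This is impossible, since $w\ge3$. Proposition \ref{prop:short} is proved, and with it Theorems \ref{thm:adm}, \ref{thm:main} and \ref{thm:slice}.\qed

\section{Open Problems}

Theorem \ref{thm:slice} describes $\L_{n,d}$ outside the third quadrant, and its convex hull everywhere. It does not locate the boundary inside the third quadrant. In particular, the conjectures of \cite[Section 5]{A} on the diagonal point of $\L_{n,2}$ remain open.

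\begin{problem}
For $3\le d\le n-3$, find the least $t$ with $(t,t)\in\L_{n,d}$.
\end{problem}

\appendix
\section{Proof of Lemma \ref{lem:cover}}\label{app}

A set of size $m$ contains at most $\lfloor m^2/3\rfloor$ pairs of different types, and at most $\lfloor m^2/4\rfloor$ if only two types occur. We use three constructions.

\emph{(a) $2m\le3d-2$.} This includes $m=d$. Take equal weights with all $\kappa_k=1$. Then $F=\frac{d-1}{m-1}f([m])$, so we need $\lfloor m^2/3\rfloor\le d(m-1)/2$. If $3\nmid m$, this follows from $d\ge2(m+1)/3$. If $3\mid m$, it follows from $d\ge2m/3+1$. Strictness holds because $\lfloor m^2/4\rfloor<\lfloor m^2/3\rfloor$.

\emph{(b) $2m\ge3d-1$ and $d\ge4$.} We cover $[m]$ by intervals $S_1,\dots,S_h$ of size $d$ and weight $1$. Consecutive intervals are to overlap in between $1$ and $\lceil d/2\rceil$ points, and no point is to lie in three intervals. To arrange this, take $h$ minimal with $h(d-1)+1\ge m$. The overlaps must add up to $hd-m\in[h-1,h+d-3]$. For $h=2$ this number is at most $\lceil d/2\rceil$. For $h\ge3$, make all overlaps except the first two equal to $1$, and split the rest, which is at most $d$, as evenly as possible.

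For integers $0\le i\le o\le\lceil d/2\rceil$ we have
\begin{equation}\label{eq:overlap}
do-i^2-(o-i)^2\le\binom d2 .
\end{equation}
The maximum of the left side is $6$ for $d=4$ and $10$ for $d=5$. For $d\ge6$ it is at most $(d+1)(3d-1)/8\le\binom d2$.

Let $T$ be the interval of points of type 2. If $T$ is empty, there is at most one change of type. If it occurs inside two of the intervals, then $F$ is the left side of \eqref{eq:overlap}. Otherwise $F\le d^2/4<\binom d2$. If type 1 is also absent, then $F=0$. It remains to show that $F<\binom d2$ when $T\neq\emptyset$.

Suppose $T$ lies in a single overlap, whose $o$ points comprise $i$, $t$ and $i'$ points of the three types. By symmetry assume $i\le i'$. Then
\[
F=do-i^2-i'^2-t(i+i')-2t^2<do-(i+t)^2-i'^2\le\binom d2 .
\]
Otherwise let $S_\alpha$ be the last interval containing $\min T$, and $S_\beta$ the first containing $\max T$, so that $\alpha\le\beta$. Suppose $S_{\alpha-1}$ has $t$ points of type 2. They lie in its overlap with $S_\alpha$, so its contribution $t(d-t)$ is cancelled by the subtracted term. The same holds for $S_{\beta+1}$. Apart from these two and $S_\alpha,S_\beta$, every interval has a single type. If $\alpha=\beta$, then $F\le d^2/3<\binom d2$. If $\alpha<\beta$, then $S_\alpha$ and $S_\beta$ have at most two types each, and $S_\alpha\cap S_{\alpha+1}\subset T$. Hence $F\le d^2/2-d<\binom d2$.

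\emph{(c) $d=3$ and $m\ge4$.} Cover $[m]$ by intervals of size $3$ or $4$, each sharing one point with the next. An interval of size $3$ gets weight $1$. In an interval $\{1,2,3,4\}$, give weight $\frac12$ to $\{1,2,3\}$ and $\{2,3,4\}$, and weight $\frac14$ to $\{1,2,4\}$ and $\{1,3,4\}$. Its two middle points are then covered $\frac54$ times and its endpoints once.

For such an interval by itself, the non-constant typings give the following values of $F$:
\[
\begin{array}{c|ccccccc}
\text{typing}&1333&1133&1223&1233&2333&2233&2223\\\hline
F&2&3&2&3&2&\frac94&\frac12
\end{array}
\]
The remaining ones are mirror images of these. So an interval of either size contributes at most $3$, and less than $3$ if type 1 or type 3 is absent from it. Intervals with a single type contribute at most $0$. If two intervals each contain a change of type, then each misses type 1 or type 3. Moreover, a shared point between the two changes has type 2, and it subtracts a further $3$. In that case $F<3$.\qed

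\begin{thebibliography}{BDSS22}
\bibitem[ABDLR26]{A} J. Acevedo, G. Blekherman, S. Debus, S. Lee and C. Riener, \emph{Eigenvalues of locally positive semidefinite matrices: Non-convexity and Geometry}, arXiv:2608.15444 (2026).
\bibitem[BDSS22]{BDSS} G. Blekherman, S. S. Dey, K. Shu and S. Sun, \emph{Hyperbolic relaxation of $k$-locally positive semidefinite matrices}, SIAM J. Optim. 32 (2022); arXiv:2012.04031.
\bibitem[Koz23]{K} K. Kozhasov, \emph{On eigenvalues of symmetric matrices with PSD principal submatrices}, J. Symbolic Comput. 119 (2023); arXiv:2103.15811.
\bibitem[Nes26]{N} Y. Nesterenko, \emph{Submatrices with the best-bounded inverses: the equality criterion for $\RR^{n\times2}$}, arXiv:2604.14050 (2026).
\bibitem[SP26]{SP} R. Sengupta and M. Pautov, \emph{On the submatrices with the best-bounded inverses}, arXiv:2604.05944 (2026).
\end{thebibliography}
\end{document}
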